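\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{Unavoidable Highly Connected Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C40 (Primary), 05C83 (Secondary)}
\keywords{connectivity, unavoidable minors, tree-width, periodic graphs}

\begin{document}

\begin{abstract}
For every $k$ there are finitely many periodic sequences of $k$-connected
graphs such that every sufficiently large $(k+26)$-connected graph has a large
term of one of them as a minor. It is enough to assume connectivity $k$ and
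minimum degree $k+26$. Some excess is necessary for each $k\ge 6$: there are
arbitrarily large $k$-connected graphs in which every $k$-connected minor on
$n$ vertices has tree-width $\Omega(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

We extend the unavoidable-minor theorems for large $3$-, $4$- and
$5$-connected graphs to every connectivity, at the cost of an absolute
additive constant, and we show that the constant cannot be zero. We first
describe the minors that occur and state the two theorems. Then we compare
them with what was known.

\subsection*{Periodic graphs}
An \emph{$s$-patch} is a graph together with a \emph{left sequence} and a
\emph{right sequence}, each consisting of $s$ distinct vertices; the two
sequences may overlap. The \emph{product} $PQ$ of two $s$-patches is formed
from their disjoint union by identifying the $i$th right vertex of $P$ with
the $i$th left vertex of $Q$, for each $i$, and suppressing parallel edges. It
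inherits the left sequence of $P$ and the right sequence of $Q$.

A sequence $(G_1,G_2,\ldots)$ of graphs is \emph{periodic} if there are
$s$-patches $L$, $Q$ and $R$, with $|V(Q)|>s$, such that $G_n=LQ^nR$ for all
$n$. The terms of a periodic sequence grow linearly and have bounded
path-width. Wheels, double wheels, circular and M\"obius ladders, and the
graphs $K_{k,n}$ with $k$ fixed are all examples.

\begin{theorem}
\label{thm:main}
For each integer $k\ge 4$ there is a finite set $\cL_k$ of periodic sequences
of $k$-connected graphs with the following property. For each $n$ there exists
$m$ such that, if $G$ is a $k$-connected graph with minimum degree at least
$k+26$ and with at least $m$ vertices, then $G$ has a $G_n$-minor for some
$(G_1,G_2,\ldots)\in\cL_k$.
\end{theorem}

In particular this applies to every large $(k+26)$-connected graph. Thus, to
decide whether high connectivity forces a given minor in all large graphs, one
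may restrict attention to periodic graphs and be wrong by at most $26$ in the
connectivity.

The hypothesis on the degrees cannot be dropped, even if $\cL_k$ is allowed to
be infinite.

\begin{theorem}
\label{thm:counterexample}
For each integer $k\ge 6$ there exist $\varepsilon>0$ and a minor-closed class
that contains infinitely many $k$-connected graphs, such that every
$k$-connected $n$-vertex graph in the class has tree-width at least
$\varepsilon\sqrt n$.
\end{theorem}

For $k=6$ the class consists of the minors of the graphs that can be drawn in
the plane with three crossings.

\subsection*{Earlier work}
Oporowski, Oxley and Thomas~\cite{OOT} found the unavoidable minors of large
$3$- and $4$-connected graphs, and Shantanam~\cite{Shantanam} did the same for
$5$-connected graphs. These lists are explicit and need no excess. By
Theorem~\ref{thm:counterexample}, there is no such list of bounded tree-width
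for any larger connectivity.

Two results were known for general $k$. Geelen and Joeris~\cite{GJ} found the
unavoidable minors for graphs with a large $k$-connected \emph{set}; see
Theorem~\ref{thm:GJ}, on which we build. Their generalized wheels contain
large $k$-connected sets, but usually they are not $k$-connected graphs.
B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM} proved that every large
$\frac{31}{2}(k+1)$-connected graph has a $K_{k,n}$-minor. This gives a
$k$-connected outcome, but at a multiplicative cost, and they note that
connectivity $2k$ does not force a large $K_{k,n}$-minor. For related work on
complete minors in large graphs, see~\cite{Erginsoy} and its references.

The finiteness of $\cL_k$ is not a formal consequence of the Graph Minor
Theorem. A general finiteness statement of this kind would follow if
minor-closed classes were well-quasi-ordered by inclusion, and that is an open
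problem; see~\cite{Georgakopoulos}.

Our results fall short of a complete answer in three ways. The set $\cL_k$ is
not explicit. For $k\ge 6$ we only know that the best constant in
Theorem~\ref{thm:main} lies between $1$ and $26$. Finally, we do not know
whether a finite list exists with no excess at all when sequences that are not
periodic are admitted.

\subsection*{The method}
It suffices to find a $k$-connected minor with a long nested sequence of
separations whose order depends only on $k$. A large $k$-connected graph need
not have such separations, because it may contain a large piece of a surface.
We use Hall's Theorem to thin that piece down to a graph with at most one
cycle in each component, and then we put back as few edges as are needed to
restore $k$-connectivity. We do this twice. The first round gives separations
of bounded order, and the second makes the bound depend on $k$ alone.

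Applying the structure theorem of Robertson and Seymour to large highly
connected graphs is the approach of~\cite{BKMM}. The use of patches and
well-quasi-ordering to produce periodic graphs is close to that of Kapadia and
Norin~\cite{KN}. The thinning step is similar in spirit to the construction of
expanding forests by Benjamini and Schramm~\cite{BS}.

\section{Preliminaries}

Graphs are finite and simple. For a set $K$ of vertices, $N(K)$ denotes the
set of vertices outside $K$ that have a neighbour in $K$. We let $W_{k,n}$
denote the graph obtained from a cycle of length $n$ by adding $k-2$ vertices,
each adjacent to all vertices of the cycle. For $n\ge k\ge 4$, both $W_{k,n}$
and $K_{k,n}$ are $k$-connected.

\subsection*{Chains}
A \emph{separation} of $G$ is a pair $(A,B)$ of sets with $A\cup B=V(G)$ and
with no edge between $A-B$ and $B-A$. Its \emph{separator} is $A\cap B$ and
its \emph{order} is $|A\cap B|$. A \emph{$\theta$-chain of length $m$} is a
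sequence $(A_0,B_0),\ldots,(A_m,B_m)$ of separations of order at most $\theta$
such that $A_{i-1}\subsetneq A_i$ and $B_{i-1}\supseteq B_i$ for each $i$. Its
\emph{layers} are the non-empty sets $A_i-A_{i-1}$. Given a chain, we write
\[
S_i=A_i\cap B_i\quad\text{and}\quad M_{ij}=A_j-(A_i\cup B_j)\quad(i<j).
\]
Note that $N(M_{ij})\subseteq S_i\cup S_j$, and that $M_{ij}$ meets at least
$j-i-\theta$ layers. The chain is \emph{linked} if all of its separations have
the same order $s$ and there are $s$ disjoint paths from $S_0$ to $S_m$. Each
of these paths meets each $S_i$ exactly once.

\begin{lemma}
\label{lem:width}
For all $w$ and $m$ there exists $N$ such that, if $G$ has at least $N$
vertices and has a tree-decomposition of width at most $w$ and adhesion at
most $\theta$, then $G$ has a $\theta$-chain of length $m$.
\end{lemma}

\begin{proof}
We may assume that no bag is contained in a neighbouring bag. If the tree has
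a path with $m+1$ edges, then these edges give the chain. Otherwise, for large
$N$, some node of the tree has $m+1$ branches that all meet its bag in the
same set. Moving these branches across that set one at a time gives the chain.
\end{proof}

\begin{lemma}
\label{lem:linked}
For all $\theta$ and $m$ there exists $N$ such that each graph with a
$\theta$-chain of length $N$ has a linked $\theta$-chain of length $m$.
\end{lemma}

\begin{proof}
We use induction on $\the$; the case $\theta=0$ is trivial. By the inductive
hypothesis we may pass to a long subchain in which all orders equal $\theta$.
Split it into many disjoint blocks, each a chain of length $m$. If no block is
linked, then Menger's Theorem gives, for each block, a separation of order
less than $\theta$ lying between its first and last members. These separations
form a long $(\theta-1)$-chain, and we apply the inductive hypothesis.
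\end{proof}\begin{lemma}
\label{lem:clean}
For all $k,\theta,z,n,m$ there exists $N$ such that the following holds. Let
$H$ be a $k$-connected graph with no $K_{k,n}$-minor and let $Z$ be a set of
at most $z$ vertices. If $H-Z$ has a $\theta$-chain of length $N$, then $H$
has a $(3\theta+k)$-chain of length $m$.
\end{lemma}

\begin{proof}
Let $i<j<N$. Each component of $H[M_{ij}]$ has at least $k$ neighbours, and
they all lie in $S_i\cup S_j\cup Z$. Since there is no $K_{k,n}$-minor, there
are fewer than $n2^{2\theta+z}$ components. Hence, if $j-i$ is large, one of
them meets more than $m$ layers.

For large $N$ we obtain $n2^z$ disjoint connected sets in this way. One of
them, say $K$, has fewer than $k$ neighbours in $Z$, since otherwise we again
find a $K_{k,n}$-minor. So $|N(K)|\le 2\theta+k$. The pairs
\[
\bigl((K\cap A_l)\cup N(K),\; V(H)-(K-B_l)\bigr)
\]
are nested separations of $H$ with separators $N(K)\cup(K\cap S_l)$. Their
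first sides grow at each layer that $K$ meets.
\end{proof}

\subsection*{Wheels and walls}
A \emph{$(t,\ell,n)$-wheel} is built from $n$ copies of a $t$-vertex tree, as
follows. Corresponding vertices of consecutive copies are joined, and the last
copy is joined to the first by an arbitrary perfect matching. Then $\ell$
\emph{hubs} are added, each adjacent to all copies of one vertex of the tree.
Thus $W_{k,n}$ is a $(1,k-2,n)$-wheel.

\begin{theorem}[Geelen and Joeris~\cite{GJ}]
\label{thm:GJ}
For all $\theta\ge 2$ and $n\ge 3$ there exists $w$ such that each graph has
either a tree-decomposition of adhesion less than $\theta$ and width at most
$w$, or a $K_{\theta,n}$-minor, or a $(t,\ell,n)$-wheel-minor with
$2t+\ell=\theta$.
\end{theorem}

An \emph{$r\times m$ wall} is a subdivision of the usual hexagonal wall with
$r$ disjoint \emph{rows} and $m$ disjoint \emph{columns}; each row meets each
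column in a path. The cycles formed by two consecutive rows and two
consecutive columns are its \emph{bricks}. A graph with an
$r\times 2m$-grid-minor contains an $r\times m$ wall. When a wall is drawn in
a disc in the usual way, any two rows and any two columns bound a closed disc,
which we call a \emph{rectangle}.

The topological part of the next proof is standard; compare~\cite{Thomassen}.

\begin{lemma}
\label{lem:wall}
For all $r,p,m$ there exists $N$ such that the following holds. Let $J$ be a
graph with at least $N$ vertices that is drawn in a surface of Euler genus at
most $p$. Suppose that we are given at most $p$ closed discs whose interiors
are disjoint from $J$. Then either
\begin{enumerate}[(i)]
\item $J$ has a $(2r+9)$-chain of length $m$, or
\item $J$ contains an $r\times m$ wall that is drawn in the usual way in an
open disc disjoint from the given discs.
\end{enumerate}
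\end{lemma}

\begin{proof}
Choose $n$ large compared with $m$ and $p$; in particular, $J$ has no
$K_{3,n}$-minor. Apply Theorem~\ref{thm:GJ} with $\theta=2r+10$. By
Lemma~\ref{lem:width} we may assume that $J$ has a $(t,\ell,n)$-wheel-minor
with $2t+\ell=\theta$. If the wheel had three hubs, or if its tree had a
vertex of degree at least three, then it would have a $K_{3,n}$-minor. So the
tree is a path and $t\ge r+4$. Hence $J$ contains a wall $W$ with $r+4$ rows
and $\lfloor n/2\rfloor$ columns.

Consider the bricks that are disjoint from the first and last rows and
columns. Call such a brick \emph{bad} if it does not bound a disc whose
interior is disjoint from $W$. Take any set of bad bricks that are pairwise at
least four columns apart, and cut the surface along them. The remainder of $W$
is connected and sends an edge to each of these bricks. So it lies in one
piece $\Sigma_0$ of the cut surface, and $\Sigma_0$ borders all of the chosen
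bricks. Each other piece either borders at least two of them or has positive
genus. Euler's formula now shows that each chosen brick contributes at least
one to the Euler genus, so we chose at most $p$ bricks.

Each of the given discs has its interior in a single face of $W$. Therefore,
as $n$ is large, there are $m+2$ consecutive columns between which all bricks
from row $2$ to row $r+3$ bound faces, and none of these faces contains the
interior of a given disc. The closures of these faces form a closed disc. Its
interior contains the wall required in (ii).
\end{proof}

\section{Periodic sequences from long chains}

In this section we show that Theorem~\ref{thm:main} reduces to finding long
chains whose order is bounded in terms of $k$.

An $s$-patch $P'$ is a \emph{minor} of an $s$-patch $P$ if there is a model of
$P'$ in $P$ in which each left or right vertex of $P$ lies in the branch set
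of the corresponding vertex of $P'$. This relation is compatible with
products. Robertson and Seymour~\cite[(1.7)]{GM23} proved that graphs whose
vertices are labelled from a well-quasi-order are well-quasi-ordered under
taking minors. Label each vertex of a patch by the set of positions that it
occupies in the two sequences. It follows that each set of $s$-patches has
only finitely many minor-minimal members, up to isomorphism.

\begin{lemma}
\label{lem:periodic}
For all $k$ and $\theta$ there is a finite set $\cL$ of periodic sequences of
$k$-connected graphs with the following property. For each $n$ there exists
$m$ such that each $k$-connected graph with a $\theta$-chain of length $m$ has
a $G_n$-minor for some $(G_1,G_2,\ldots)\in\cL$.
\end{lemma}

\begin{proof}
For $s$-patches $P$ and $P'$, write $P\sim P'$ if, for all $s$-patches $L$ and
$R$, the graph $LPR$ is $k$-connected exactly when $LP'R$ is. This equivalence
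relation is compatible with products, and it has finitely many classes.
Indeed, the class of $P$ is determined by the coincidences among its $2s$
distinguished positions, by $\min\{|V(P)|,k+1\}$, and by the set of
\emph{records} of the sets $X\subseteq V(P)$ with $|X|<k$. Here the record of
$X$ consists of $|X|$, the positions that lie in $X$, the partition of the
other positions according to the components of $P-X$, and the number of
further components, counted up to two.

For each $s\le\theta$ and each class, take its minor-minimal members, and also
take the patches that are minor-minimal among its members with more than $s$
vertices. Let $\mathcal M$ be the finite set of all these patches. Let $\cL$
consist of those periodic sequences $(LQ^nR: n\ge 1)$ with
$L,Q,R\in\mathcal M$ whose terms are all $k$-connected.

Let $G$ be a $k$-connected graph with a very long $\theta$-chain. By
Lemma~\ref{lem:linked} we may assume that the chain is linked, say with order
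$s$. Number the $s$ paths, and order each $S_i$ accordingly. For $i<j$, let
$Q_{ij}$ be the patch $G[B_i\cap A_j]$ with left sequence $S_i$ and right
sequence $S_j$. It has more than $s$ vertices, and $Q_{ij}Q_{jl}=Q_{il}$.
Contracting the paths shows that $Q_{ij}$ has the identity patch as a minor;
this is the edgeless $s$-vertex patch whose two sequences are equal. By
Ramsey's Theorem we may assume that the patches $Q_{ij}$ are all equivalent,
and that the length $a$ of the chain exceeds $n|\mathcal M|$. Now
\[
G=L'Q_{01}Q_{12}\cdots Q_{a-1,a}R',
\]
where $L'=G[A_0]$ has $S_0$ as both of its sequences and $R'=G[B_a]$ has $S_a$
as both of its sequences.

Choose minors $L,R\in\mathcal M$ of $L'$ and $R'$, respectively, with
$L\sim L'$ and $R\sim R'$. Each $Q_{i-1,i}$ has an equivalent minor in
$\mathcal M$ with more than $s$ vertices, and some $n$ of them have the same
such minor $Q$. Reducing the others to the identity patch shows that $LQ^nR$
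is a minor of $G$. Finally, $Q^2\sim Q_{02}\sim Q\sim Q_{0a}$, so $LQ^jR$ is
$k$-connected for every $j\ge 1$.
\end{proof}

\section{Arrangements}

In this section we state the structure theorem in the form that we need. We
then show that a long chain, of any fixed order, leads to a structure whose
parameters depend only on $k$.

A \emph{$p$-arrangement} of a graph $R$ consists of edge-disjoint subgraphs
$C_1,\ldots,C_a$ with union $R$, sets $\Omega_i\subseteq V(C_i)$, and closed
discs $\Delta_1,\ldots,\Delta_a$ in a surface of Euler genus at most $p$,
satisfying the conditions below. The subgraphs $C_i$ are the \emph{cells} and
the vertices in $\bigcup_i\Omega_i$ are the \emph{nodes}.
\begin{enumerate}[(A$_1$)]
\item For $i\ne j$ we have $V(C_i)\cap V(C_j)\subseteq\Omega_i\cap\Omega_j$.
\item The nodes are identified with distinct points of the surface, so that
$\Omega_i$ lies on the boundary of $\Delta_i$, and
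$\Delta_i\cap\Delta_j=\Omega_i\cap\Omega_j$ for $i\neq j$.
\item At most $p$ cells have more than three nodes; these are the
\emph{vortices}.
\item A vortex whose nodes are $v_1,\ldots,v_b$, in order around its disc, has
a path-decomposition $(Y_1,\ldots,Y_b)$ with $v_j\in Y_j$ and
$|Y_j\cap Y_{j+1}|\le p$ for all $j$.
\end{enumerate}

The following is \cite[(3.1)]{GM16}, with the vortices decomposed
by~\cite[(8.1)]{GM9}. We use the terminology of~\cite{GM16} for tangles.

\begin{theorem}[Robertson and Seymour]
\label{thm:structure}
For each $h$ there exists $p\ge h$ such that, if $\cT$ is a tangle of order at
least $p$ in a graph $G$, then either
\begin{enumerate}[(i)]
\item $G$ has a $K_h$-model with no branch set contained in the small side of
a separation in $\cT$ of order less than $h$, or
\item there are a set $Z$ of at most $p$ vertices and a $p$-arrangement of
$G-Z$ in which no cell contains the big side of a separation in
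$\cT\setminus Z$.
\end{enumerate}
\end{theorem}

A \emph{$(q,m)$-mesh} consists of $q$ disjoint paths and $m$ disjoint
connected subgraphs, called \emph{rungs}, such that each rung meets each path.
A \emph{cross} is the union of one of the paths and one of the rungs.

\begin{corollary}
\label{cor:mesh}
For each $h$ there exist $p,q\ge h$ such that, if $G$ has a $(q,m)$-mesh with
$m\ge q$, then either
\begin{enumerate}[(i)]
\item $G$ has a $K_h$-model such that no separation $(A,B)$ of order less than
$h$ has a branch set in $A$ and a cross in $B-A$, or
\item there is a set $Z$ of at most $p$ vertices such that $G-Z$ has a
$p$-arrangement with at least $(m-p)/(p^2+1)$ nodes.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $p$ from Theorem~\ref{thm:structure}, let $\tau=3p+4$, and let
$q=3\tau$. Any two crosses meet, and each set of fewer than $q$ vertices
avoids some cross. So we obtain a tangle of order $\tau$ by declaring the big
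side of a separation to be the side that contains the crosses avoiding its
separator. We may assume that outcome (ii) of Theorem~\ref{thm:structure}
holds for this tangle.

Suppose that some rung avoids $Z$, the nodes, and all of the sets
$Y_j\cap Y_{j+1}$. Then it lies in a single bag of a vortex, or in a cell that
is not a vortex. This bag or cell is cut off from the rest of $G-Z$ by at most
$2p+1$ vertices, none of which is in the rung. Some path of the mesh avoids
these vertices and $Z$, and it meets the rung. So the bag or cell is the big
side of its separation, a contradiction. Hence, if there are $\nu$ nodes, then
$m\le p+\nu+p^2\nu$.
\end{proof}

We will handle outcome (i) by means of the following result;
see~\cite[(5.3) and (5.4)]{GM13}.

\begin{theorem}[Robertson and Seymour]
\label{thm:linking}
Let $Y$ be a set of $2y$ vertices in a graph $G$ with a $K_{3y}$-model.
Suppose that no separation $(A,B)$ of order less than $2y$ has $Y\subseteq A$
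and has a branch set in $B-A$. Then, for each partition of $Y$ into non-empty
sets, there are disjoint connected subgraphs of $G$, one containing each part.
\end{theorem}

The point of the next lemma is that $p$ and $q$ do not depend on $s$ or $n$.

\begin{lemma}
\label{lem:uniform}
For each $k$ there exist $p$ and $q$ such that, for all $s,n,m$, there exists
$N$ with the following property. If $G$ has no $K_{k,n}$-minor and has an
$s$-chain of length $N$, then there is a set $Z$ of at most $2s+p$ vertices
such that either
\begin{enumerate}[(i)]
\item $G-Z$ has a $q$-chain of length $m$, or
\item some union of components of $G-Z$ has a $p$-arrangement with at least
$m$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p$ and $q$ from Corollary~\ref{cor:mesh} with $h=6k$, and suppose that
neither outcome holds. By Lemma~\ref{lem:linked} we may assume that the chain
is linked. Fix the paths that link it.

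\begin{claim}
\label{cl:rung}
If $j-i$ is large, in terms of $s$ and $m$, then some component of $G[M_{ij}]$
meets at least $q$ of the paths.
\end{claim}

\begin{subproof}
Let $Z=S_i\cup S_j$. The components of $G[M_{ij}]$ are components of $G-Z$.
There are at most $m$ of them, since otherwise $G-Z$ has a $0$-chain of length
$m$. So one of them, say $K$, meets more than $m$ layers. The pairs
\[
\bigl(K\cap A_l,\;V(G-Z)-(K-B_l)\bigr)
\]
are nested separations of $G-Z$ with separators $K\cap S_l$. The vertices of
$S_l$ lie on distinct paths. Since (i) fails, $K$ meets at least $q$ paths.
\end{subproof}

Let $b=\max\{q,\,8k,\,p+(p^2+1)m\}$. Apply Claim~\ref{cl:rung} to many
disjoint intervals of the chain. We obtain $nb$ disjoint connected subgraphs
that all meet the same $q$ paths $P_1,\ldots,P_q$. Divide them, in order, into
$n$ groups of size $b$. For the $t$th group, let $R_t=G[M_{ij}]$, where
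$[i,j]$ is the shortest interval containing the intervals of the group. The
graphs $R_1,\ldots,R_n$ are disjoint, and each $P_a\cap R_t$ is a path. These
paths and the members of the group form a $(q,b)$-mesh in $R_t$, whose rungs
occur in order along each path. Moreover, $R_t$ is a union of components of
$G-(S_i\cup S_j)$. Since (ii) fails, outcome (i) of Corollary~\ref{cor:mesh}
holds in each $R_t$.

Fix $t$. For each $a\le 2k$, delete an edge from $P_a\cap R_t$ so that both
remaining subpaths meet at least $4k$ rungs. For $a\le k$, let $u_a$ and $v_a$
be the ends of $P_a\cap R_t$, and let $x_ay_a$ be the edge deleted from
$P_{k+a}$. Let $Y$ be the set of these $4k$ vertices. Each of our $4k$
subpaths contains one vertex of $Y$.

Consider a separation $(A,B)$ of $R_t$ of order less than $4k$ with
$Y\subseteq A$. One of the $4k$ subpaths avoids $A\cap B$, and so does one of
the rungs that it meets, and so does one of the $q$ paths of the mesh. Hence
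$A-B$ contains a cross, and therefore $B$ contains no branch set of the
$K_{6k}$-model. By Theorem~\ref{thm:linking}, there are $k+1$ disjoint
connected subgraphs of $R_t$ that contain the sets
\[
\{u_1,v_1,x_1\},\ \ldots,\ \{u_k,v_k,x_k\},\ \{y_1,\ldots,y_k\},
\]
respectively. The last of these subgraphs is adjacent to all of the others.
For $a\le k$, replace $P_a\cap R_t$ by the $a$th subgraph. Doing this for
every $t$ gives a $K_{k,n}$-minor, a contradiction.
\end{proof}

\section{Thinning a surface}

This section contains the main step: a large arrangement can be turned into a
long chain by deleting a bounded number of edges at each vertex.

\begin{lemma}
\label{lem:thin}
For all $k\ge 4$, $p\ge 1$, $n\ge k$, $z$ and $m$, there exists $N$ such that
the following holds. Let $G$ be a $k$-connected graph with minimum degree
$\delta\ge k+14$ and with no $W_{k,n}$-minor. Let $Z$ be a set of at most $z$
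vertices, and suppose that a union $R$ of components of $G-Z$ has a
$p$-arrangement with at least $N$ nodes. Then $G$ has a $k$-connected spanning
subgraph $H$, with minimum degree at least $\delta-12$, such that $H-Z$ has a
$(4k+31)(2p^2+1)$-chain of length $m$.
\end{lemma}

\begin{proof}
A \emph{flap} is a component of $C_i-\Omega_i$, where $C_i$ is a cell that is
not a vortex. The neighbours of a flap lie in $\Omega_i\cup Z$, so at least
$k-3$ of them lie in $Z$. In each such cell, consider the non-empty sets
$N(K)\cap\Omega_i$, where $K$ is a flap, and \emph{choose} one flap for each
set that is maximal among these. Let $J$ be the graph whose vertices are the
nodes and the chosen flaps, and whose edges are:
\begin{itemize}
\item the edges between nodes in the cells that are not vortices,
\item an edge from each chosen flap to each node that is adjacent to it, and
\item for each vortex, the edges of a cycle through its nodes in order.
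\end{itemize}
We suppress parallel edges. Draw the edges of the first two kinds inside the
discs of their cells, and draw each cycle along the boundary of the disc of
its vortex. This is a drawing of $J$ in the surface. A connected subgraph of
$J$ with no edge of the third kind will also be regarded as a connected
subgraph of $G-Z$, by expanding its flaps.

Let $X_0$ be the set of nodes that belong to no vortex and to no
$K_{2,3}$-subgraph of $J$. Let $\Gamma=G[X_0]$; this is a subgraph of $J$.

\begin{claim}
\label{cl:hall}
There are a set $X\subseteq X_0$ with $|X_0-X|\le 12p$ and a spanning subgraph
$T$ of $\Gamma$ such that $\deg_T(v)\ge\deg_\Gamma(v)-12$ for each $v\in X$,
and no subgraph of $T$ has more edges than vertices.
\end{claim}

\begin{subproof}
Let $Y\subseteq X_0$. For $u\in X_0$, let $d(u)$ be the number of neighbours
of $u$ in $Y$. A simple graph with vertex set $Y$ in our surface has at most
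$3|Y|+3p$ edges, so
\[
\sum_{u\in Y}d(u)\le 6|Y|+6p.
\]
Replace each $u\in X_0-Y$ that has $d(u)\ge 1$ by a path of $d(u)-1$ edges
through its neighbours in $Y$, taken in their cyclic order around $u$. This
gives a multigraph on $Y$ that is drawn in the surface. No pair of vertices is
joined more than twice, because $\Gamma$ has no $K_{2,3}$-subgraph. So this
multigraph has at most $6|Y|+6p$ edges. Since
$\sum_{u\in X_0}d(u)=\sum_{v\in Y}\deg_\Gamma(v)$, the two bounds give
\[
|\{u\in X_0: d(u)\ge 1\}|\ \ge\ \sum_{v\in Y}(\deg_\Gamma(v)-12)-12p.
\]

Now let each $v\in X_0$ request $\max\{\deg_\Gamma(v)-12,0\}$ of its
neighbours in $\Gamma$, where each vertex can be granted only once. By the
defect form of Hall's Theorem, all but at most $12p$ of the requests can be
met. Let $X$ be the set of vertices whose requests are all met, and let $T$
consist of the edges $vu$ such that $u$ is granted to $v$. Mapping each edge
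of $T$ to a granted end in this way is injective, which proves the last
assertion.
\end{subproof}

Let $H_0$ be obtained from $G$ by deleting the edges that have both ends in
$X$ and are not in $T$. Its minimum degree is at least $\delta-12$. Choose a
$k$-connected graph $H$ with $H_0\subseteq H\subseteq G$ and with as few edges
as possible. Let $J'$ be obtained from $J$ by deleting $E(G)-E(H)$.

\begin{claim}
\label{cl:transfer}
If $J'$ has a sufficiently long $\sigma$-chain, then $H-Z$ has a
$\sigma(2p^2+1)$-chain of length $m$.
\end{claim}

\begin{subproof}
We define sets $\partial(x)\subseteq\beta(x)\subseteq V(R)$ for each
$x\in V(J')$. Suppose first that $x$ is a node. Let $\beta(x)$ consist of $x$
and, for each vortex in which $x=v_j$, the bag $Y_j$. Let $\partial(x)$
consist of $x$ and the intersections of these bags with their neighbouring
bags. Next, assign each flap that is adjacent to a node to a chosen flap in
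the same cell that is adjacent to all of the same nodes; assign each chosen
flap to itself. If $x$ is a chosen flap, let $\partial(x)$ be its set of
neighbours in $J'$, and let $\beta(x)$ consist of $\partial(x)$ and the flaps
assigned to $x$. Then $|\partial(x)|\le 2p^2+1$ for all $x$.

Let $U$ be the set of vertices of $H-Z$ that lie in no set $\beta(x)$; it is a
union of components of $H-Z$. The following properties are immediate from
(A$_1$) and (A$_4$).
\begin{enumerate}[(a)]
\item For each vertex $u$, the set $\{x:u\in\beta(x)\}$ is empty or connected
in $J'$.
\item If $u\in\beta(x)\cap\beta(y)$ and $x\ne y$, then $u\in\partial(x)$.
\item Each edge of $H-Z$ lies within $U$, or lies within some $\beta(x)$, or
is an edge of $J'$ between two nodes.
\end{enumerate}

For a separation $(A,B)$ of $J'$, let
\[
A^*=\bigcup_{x\in A}\beta(x)\quad\text{and}\quad
B^*=U\cup\bigcup_{x\in B-A}\beta(x)\cup\bigcup_{x\in A\cap B}\partial(x).
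\]
By (c), the pair $(A^*,B^*)$ is a separation of $H-Z$. By (a) and (b), its
separator is contained in the union of the sets $\partial(x)$ with
$x\in A\cap B$. Nested separations give nested separations.

It remains to make the first sides grow strictly. Suppose that $(A,B)$
precedes $(A_1,B_1)$ in the chain. The members of $A_1-A$ are disjoint nodes
and flaps, and they all lie in $A_1^*\cap B^*$. So $A_1^*\ne A^*$ whenever
$|A_1-A|>\sigma(2p^2+1)$. We can arrange this by passing to a subchain.
\end{subproof}

Let $r=2k+11$, so that $2r+9=4k+31$. Apply Lemma~\ref{lem:wall} to $J'$ and
the discs of the vortices. By Claim~\ref{cl:transfer} we are done, unless $J'$
contains a wall $W$ with $r$ rows and very many columns that is drawn in the
usual way in an open disc meeting no vortex. We show that this is impossible.

Take $n2^z+12p+kz+1$ disjoint rectangles $Q_1,Q_2,\ldots$ of $W$, each bounded
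by rows $3$ and $r-1$, each spanning $2k+9$ consecutive columns, and none
using the first or last column. Let $D_i$ be the component of $J\cap Q_i$ that
contains the boundary of $Q_i$, and let $E_i\subseteq D_i$ be the
corresponding component of $J'\cap Q_i$. We regard $D_i$ and $E_i$ as
connected subgraphs of $G$ and $H$, respectively. Call $Q_i$ \emph{rich} if
$D_i$ has at least $k-4$ neighbours in $Z$.

\begin{claim}
\label{cl:rich}
Fewer than $n2^z$ of the rectangles are rich.
\end{claim}

\begin{subproof}
Otherwise some $k-4$ vertices of $Z$ are adjacent to each of $n$ of the graphs
$D_i$. Rows $1$ and $3$, together with the first and last columns, contain a
cycle that meets each $D_i$ in a path. Contract these $n$ graphs into the
cycle. The part of row $2$ strictly between the first and last columns, and
the same part of row $r$, give two more connected sets. Both are disjoint from
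the cycle and are joined to every $D_i$ along columns. So $G$ has a
$W_{k,n}$-minor.
\end{subproof}

Call a vertex of $Z$ \emph{rare} if it is adjacent in $H$ to at most $k$ of
the graphs $E_i$. By Claims~\ref{cl:hall} and~\ref{cl:rich}, we can choose one
of the rectangles, with graphs $D$ and $E$, that is not rich, that contains no
vertex of $X_0-X$, and such that $E$ is adjacent to no rare vertex. Call this
rectangle $Q$.

Since $Q$ is not rich, $D$ contains no chosen flap. Consequently, if $v$ is a
vertex of $D$ in the interior of $Q$, then each neighbour of $v$ in $G-Z$ is a
node that is adjacent to $v$ in $J$. Let $Q'$ be the rectangle obtained from
$Q$ by dropping three rows or columns on each of its four sides. It spans
$2k+2$ rows and $2k+3$ columns.

\begin{claim}
\label{cl:inX}
Each vertex of $D$ in $Q'$ belongs to $X$.
\end{claim}

\begin{subproof}
Such a vertex is a node that lies in no vortex and is not in $X_0-X$. Suppose
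that it lies in a $K_{2,3}$-subgraph of $J$. This subgraph has diameter two,
so it lies in the interior of $Q$ and belongs to $D$. One of its $4$-cycles
encloses its fifth vertex. The vertices of $D$ strictly inside that cycle
therefore form a non-empty set, whose neighbours in $G$ lie on the cycle or in
$Z$. Since $G$ is $k$-connected, at least $k-4$ of these neighbours lie in
$Z$. So $Q$ is rich, a contradiction.
\end{subproof}

The two central bricks of $Q'$ form a graph with more edges than vertices, so
they contain an edge $e=uv$ that is not in $T$. By Claim~\ref{cl:inX}, this
edge belongs to $H$ but not to $H_0$. By the choice of $H$, there is a set $S$
of fewer than $k$ vertices such that $u$ and $v$ lie in different components
of $H-e-S$.

Regard the rows and columns of $W$ as connected subgraphs of $H$, and call one
\emph{free} if it avoids both $S$ and $e$. All free rows and columns lie in a
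single component $M$ of $H-e-S$, and we may assume that $u\notin V(M)$. The
rectangle $Q'$ has $k$ rows above the two central bricks, $k$ rows below them,
and $k$ columns on either side of them. So two free rows and two free columns
bound a rectangle $Q''\subseteq Q'$ that has $u$ in its interior.

Let $P$ be the vertex set of the component of $H-e-S-Z$ that contains $u$.
This set avoids the boundary of $Q''$. Hence $P$ consists of vertices of $E$
in $Q''$, and so $P\subseteq X$ by Claim~\ref{cl:inX}.

Suppose that some $x\in Z-S$ has a neighbour in $P$. Since $x$ is not rare, it
is adjacent to some $E_i\neq E$ that avoids $S$. This $E_i$ is connected and
meets a free row. So $x$ lies in $M$, and hence so does $u$, a contradiction.
Therefore, in $H_0$, every neighbour of $P$ lies in $S$.

Finally, $H_0[P]$ is a subgraph of $T$, so it has a vertex of degree at most
two. This vertex has at least $\delta-14\ge k$ neighbours in $S$, which
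contradicts the fact that $|S|<k$.
\end{proof}

\section{The unavoidable minors}

We now apply Lemma~\ref{lem:thin} twice.

\begin{theorem}
\label{thm:chains}
For each $k\ge 4$ there exists $\theta$ such that the following holds. If a
minor-closed class $\cG$ contains infinitely many $k$-connected graphs of
minimum degree at least $k+26$, then $\cG$ contains $k$-connected graphs with
arbitrarily long $\theta$-chains.
\end{theorem}

\begin{proof}
Take $p$ and $q$ from Lemma~\ref{lem:uniform}, and let
\[
\theta'=\max\{q,\,(4k+31)(2p^2+1)\}\quad\text{and}\quad\theta=3\theta'+k.
\]
For large $n$, the graphs $K_{k,n}$ and $W_{k,n}$ are $k$-connected and have
long $k$-chains. So we may fix $n\ge k$ such that neither of them is in $\cG$.
Then $K_{k+n}\notin\cG$.

\begin{claim}
\label{cl:first}
For some $s$, the class $\cG$ contains $k$-connected graphs of minimum degree
at least $k+14$ with arbitrarily long $s$-chains.
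\end{claim}

\begin{subproof}
If the infinitely many graphs in the hypothesis have bounded tree-width, then
the claim follows from Lemma~\ref{lem:width}. Otherwise, by the Grid
Theorem~\cite{GM5}, they contain arbitrarily large walls. The rows and columns
of a wall form a mesh. Apply Corollary~\ref{cor:mesh} with $h=k+n$, for which
outcome (i) is impossible. We obtain a number $p'$, and graphs $G$ with sets
$Z$ of size at most $p'$, such that the graphs $G-Z$ have $p'$-arrangements
with arbitrarily many nodes. Apply Lemma~\ref{lem:thin}, and add $Z$ to both
sides of each separation in the resulting chain. This proves the claim with
$s=(4k+31)(2p'^2+1)+p'$.
\end{subproof}

Apply Lemma~\ref{lem:uniform} to the graphs given by Claim~\ref{cl:first}.
When outcome (ii) occurs, apply Lemma~\ref{lem:thin} as well, with $z=2s+p$.
In either case we obtain $k$-connected graphs $H\in\cG$ and sets $Z$ of size
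at most $2s+p$ such that the graphs $H-Z$ have arbitrarily long
$\theta'$-chains. The result now follows from Lemma~\ref{lem:clean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta$ from Theorem~\ref{thm:chains}, and let $\cL_k$ be the set given
by Lemma~\ref{lem:periodic}. Fix $n$. Let $\cG$ be the class of graphs that
have no $G_n$-minor for any $(G_1,G_2,\ldots)\in\cL_k$. By
Lemma~\ref{lem:periodic}, the $\theta$-chains of the $k$-connected graphs in
$\cG$ have bounded length. By Theorem~\ref{thm:chains}, the class $\cG$
therefore contains only finitely many $k$-connected graphs of minimum degree
at least $k+26$.
\end{proof}

\section{Three crossings}

It remains to prove Theorem~\ref{thm:counterexample}. Let $\cC$ be the class
of minors of graphs that can be drawn in the plane with at most three
crossings. The idea is that a $6$-connected graph in $\cC$ is a flat sphere
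with its curvature concentrated at the crossings. A long narrow tube in such a
sphere would have exactly half of the curvature on each side, and three equal
shares cannot be divided in half.

\begin{lemma}
\label{lem:exist}
The class $\cC$ contains infinitely many $6$-connected graphs.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the triangular lattice. Take a lattice triangle of side $8$
and cut a triangle of side $2$ from each corner. This leaves a hexagon whose
sides have lengths $4$ and $2$ alternately. For large $m$, remove from the
plane the interiors of all translates of this hexagon by $m\Lambda$. The
rotations through $2\pi/3$ about the centres of the hexagons generate a group
that preserves the remaining triangulation. Each non-identity element of this
group moves each remaining vertex a distance at least $4$. The quotient is
therefore a simple triangulation $O$ of a sphere with three holes, and the
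holes are far apart.

Each hole is bounded by a $6$-cycle $(x_1,y,x_2,y',x_3,x_4)$, in which $y$ and
$y'$ have degree $5$ and the vertices $x_i$ have degree $4$. All other
vertices of $O$ have degree $6$. In each hole, place new vertices $a,b,a',b'$
in this cyclic order. Join $a$ to $x_1,y,x_2$; join $b$ to $x_2,y',x_3$; join
$a'$ to $x_3,x_4$; and join $b'$ to $x_4,x_1$. Add the edge $ab$ and the two
crossing edges $aa'$ and $bb'$, and then contract the crossing edges. The
resulting graph $G$ is in $\cC$. In each hole it has two adjacent vertices $a$
and $b$, each of which is adjacent to five of the six vertices of the cycle
and to all of $x_1,\ldots,x_4$.

Let $O^*$ be obtained from $G$ by contracting the three edges $ab$. This is a
triangulation of the sphere in which the twelve vertices $x_i$ have degree $5$
and all other vertices have degree $6$.

\begin{claim}
\label{cl:cuts}
Each separating set of at most five vertices in $O^*$ is the neighbourhood of
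a vertex of degree $5$.
\end{claim}

\begin{subproof}
A minimal separating set in a triangulation induces a cycle, say of length
$l\le 5$. Since $m$ is large, this cycle bounds a disc with at most four
vertices of degree $5$ inside. Let $I$ be the set of vertices inside the disc,
let $t=|I|\ge 1$, and let $f$ be the number of edges with both ends in $I$.
Exactly $3t+l-3$ edges have an end in $I$, so summing degrees gives
\[
f+3t+l-3\ \ge\ 6t-\min\{t,4\}.
\]
This fails for $t=2$ and $t=3$. For $t=1$ the vertex in $I$ has degree $l=5$,
as required. For $t\ge 4$ we have $f\le 3t-6$, so $l=5$ and $I$ induces a
triangulation. In particular the case $l=3$ never occurs. But when $t\ge 4$,
the outer triangle of $I$ encloses a vertex, and this is an instance of that
case.
\end{subproof}

Let $S\subseteq V(G)$ with $|S|\le 5$, and let $S^*$ be its image in $O^*$.
Each component of $O^*-S^*$ gives a connected subgraph of $G-S$. Any other
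vertex of $G-S$ is a vertex $a$ or $b$ whose partner is in $S$, and it has a
neighbour in $O-S$. So $G-S$ is connected if $O^*-S^*$ is. Otherwise
$S^*=N(x_i)$ for some $x_i$, and $O^*-S^*$ has two components, one being
$\{x_i\}$. Then exactly one of the vertices $a$ and $b$ in the hole of $x_i$
lies in $S$, and the other is adjacent to both components. Hence $G$ is
$6$-connected.
\end{proof}

The inequality in the first half of the next proof is the bound of Bokal,
Fijav\v{z} and Mohar~\cite{BFM} on the minor crossing number. We derive it
again because we need the case of equality.

\begin{lemma}
\label{lem:rigid}
There exists $\varepsilon>0$ such that each $6$-connected $n$-vertex graph $G$
in $\cC$ has tree-width at least $\varepsilon\sqrt n$.
\end{lemma}

\begin{proof}
Choose a drawing of a graph that has a $G$-model, with the number $c\le 3$ of
crossings as small as possible. Take the branch sets to be trees, and delete
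everything that the model does not use. After subdividing edges, we may assume
that each edge is crossed at most once and that each crossed edge belongs to
one of the trees. No tree crosses itself, since such a crossing could be
replaced by a vertex.

Contract the uncrossed edges of the trees; this leaves $n+2c$ vertices. For
each pair $aa'$, $bb'$ of crossing edges, draw the $4$-cycle $(a,b,a',b')$
closely alongside them, and then delete $bb'$. Suppress parallel edges, and
call the resulting plane graph $P$.

Suppose that two trees cross $j\ge 1$ times. Each crossing gives four edges of
$P$ between them, and two crossings have at most one of these edges in common.
If $j=3$ and every two crossings have an edge in common, then it is the same
edge, because three pairwise adjacent edges of a tree have a common end. So
$P$ has at least $3j+1$ edges between the two trees, whereas $G$ has at most
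one. Counting also the $c$ surviving tree edges, we get
\[
3n+4c\ \le\ |E(G)|+4c\ \le\ |E(P)|\ \le\ 3(n+2c)-6.
\]
Hence $c=3$ and equality holds throughout. In particular, $G$ is $6$-regular
and $P$ triangulates the sphere.

Call a vertex of $P$ \emph{special} if it comes from a tree with a crossed
edge. The other vertices have degree $6$ in $P$, and they induce a subgraph of
$G$. Partition the crossed trees into \emph{groups}, namely the components of
the crossing relation. A group with $t$ trees and $j$ crossings gives a
connected set of $t+2j$ special vertices. By the equalities above, their
degrees in $P$ sum to $6t+8j$. So the sum of $6-\deg_P(v)$ over the group is
$4j$. The degrees of all the special vertices sum to at most $60$.

Make each face of $P$ an equilateral triangle of side $1$. The resulting
sphere is flat away from the special vertices, and the total curvature in each
group is a multiple of $4\pi/3$. Let $x$ be a point whose distance $\rho$ from
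the set of special vertices is maximum. Each point lies on a straight segment
of length at most $\rho$ from its nearest special vertex, and the cone angles
at the special vertices sum to at most $20\pi$. So the area of the sphere is
at most $10\pi\rho^2$, and $\rho=\Omega(\sqrt n)$. We may assume that $\rho$
is large.

Let $\varphi$ be the exponential map at $x$, defined on the open Euclidean
disc of radius $\rho$ about the origin. It is a local isometry.

\begin{claim}
\label{cl:inj}
The map $\varphi$ is injective on the open disc of radius $\rho/10$.
\end{claim}

\begin{subproof}
Otherwise the injectivity radius $r$ at $x$ is less than $\rho/10$. Then there
is a simple geodesic loop of length $2r$ based at $x$, whose only corner is at
$x$. This loop is far from the special vertices, so each group lies wholly on
one side of it. Let $\alpha\in(-\pi,\pi)$ be its turning angle at $x$. By the
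Gauss--Bonnet Theorem, $2\pi-\alpha$ is the curvature on one side, which is a
multiple of $4\pi/3$. Hence $\alpha=\pm 2\pi/3$.

Following the loop gives an isometry $g$ of the plane such that $|g(0)|=2r$
and $\varphi\circ g=\varphi$ near the origin. This isometry is a rotation
through $\pm2\pi/3$, so its centre is at distance $2r/\sqrt3$ from the origin.
Both $\varphi\circ g$ and $\varphi$ are local isometries on the disc of radius
$\rho-2r$, so they agree on all of that disc. The centre of $g$ lies in that
disc, and $\varphi$ is not locally injective there. This is a contradiction.
\end{subproof}

By Claim~\ref{cl:inj}, the non-special vertices of $P$ contain a copy of the
part of the triangular lattice that lies in a disc of radius $\rho/10$. So $G$
contains a square grid of side $\Omega(\rho)$, and hence has tree-width
$\Omega(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
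Consider the class of graphs that become members of $\cC$ on deleting at most
$k-6$ vertices. This class is minor-closed. Adding $k-6$ universal vertices to
the graphs of Lemma~\ref{lem:exist} gives infinitely many $k$-connected
members. Conversely, deleting at most $k-6$ vertices from a $k$-connected
graph leaves a $6$-connected graph. So Lemma~\ref{lem:rigid} gives the
required bound on tree-width, after decreasing $\varepsilon$ if necessary.
\end{proof}

\end{document}
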